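\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H_n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of a sampling theorem in $\C^{n+1}$]{A short proof of the sampling theorem for entire functions of exponential type in $\C^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

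\begin{abstract}
Monguzzi, Peloso and Salvatori proved a sharp sampling theorem for entire functions of exponential type that are square integrable on the boundary of the Siegel upper half-space. We give a short proof of the whole theorem, including the Sobolev version and the failure of sampling at the critical density. The idea is to restrict the function to the complex tangent hyperplanes of the boundary and to apply the residue theorem there. The proof needs no operator-valued Fourier transform, no decomposition into Fock spaces and no density theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

By the Whittaker--Kotelnikov--Shannon theorem, the $L^2(\R)$-norm of a function in the Paley--Wiener space of type $a$ can be read off from its values on $\frac\pi a\Z$. Monguzzi, Peloso and Salvatori \cite{MPS} found a counterpart of this fact in which the real line is replaced by a strongly pseudoconvex hypersurface. The purpose of this note is to derive their theorem directly from classical function theory in one variable.

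Let $n\ge1$. For $(z,w)\in\C^n\times\C$ put
$$
\varrho(z,w)=\Im w-\tfrac14|z|^2 .
$$
The Siegel upper half-space is $\cU=\{\varrho>0\}$. Its boundary $\partial\cU$ is parametrized by the Heisenberg group $\Hn=\C^n\times\R$, which carries the Lebesgue measure $dz\,dt$. The boundary values of a function $F$ on $\C^{n+1}$ are
$$
\wt F_0[z,t]=F\big(z,t+\tfrac i4|z|^2\big).
$$
We normalize the sub-Laplacian as in \cite{MPS}:
$$
\Delta=-\frac2n\sum_{j=1}^n\big(Z_j\bar Z_j+\bar Z_jZ_j\big),
\qquad Z_j=\partial_{z_j}+\tfrac i4\bar z_j\partial_t .
$$

\begin{defn}\label{def-sob}
Let $0<s<n+1$ and $\frac1q=\frac12-\frac s{2n+2}$. The completion $\dot W^{s,2}$ of the Schwartz class in the norm $\|\Delta^{s/2}\varphi\|_{L^2}$ is regarded as a subspace of $L^q(\Hn)$ through the Sobolev inequality \cite{Folland}. Thus $f\in\dot W^{s,2}$ means that there are Schwartz functions $\varphi_k\to f$ in $L^q$ such that $\Delta^{s/2}\varphi_k$ converges in $L^2$. The limit is denoted by $\Delta^{s/2}f$. We also put $\dot W^{0,2}=L^2(\Hn)$.
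\end{defn}

\begin{defn}
Let $a>0$. An entire function $F$ on $\C^{n+1}$ belongs to $\cE_a$ if, for each $\eps>0$,
$$
|F(z,w)|\le C_\eps e^{(a+\eps)\|(z,w)\|_\cU},\qquad
\|(z,w)\|_\cU=\big(\tfrac1{16}|z|^4+(\Re w)^2\big)^{1/2}+|\varrho(z,w)| .
$$
For $0\le s<n+1$ we set
$$
\PW_a^s=\big\{F\in\cE_a:\ \wt F_0\in\dot W^{s,2}\big\},\qquad
\|F\|_{\PW_a^s}=\|\Delta^{s/2}\wt F_0\|_{L^2(\Hn)},
$$
and we abbreviate $\PW_a^0$ to $\PW_a$.
\end{defn}

\begin{defn}\label{def-gamma}
For $b>0$ let $L_b=\sqrt{2\pi/b}\,(\Z+i\Z)$. Given $b_1,\dots,b_n>0$, put
$$
L=L_{b_1}\times\dots\times L_{b_n},\qquad
\Gamma=\big\{\big(\gamma,\tfrac\pi ak+\tfrac i4|\gamma|^2\big):\ \gamma\in L,\ k\in\Z\big\}\subseteq\partial\cU .
$$
\end{defn}

As in \cite{MPS}, $\partial_t^{s/2}$ stands for the Fourier multiplier $|\lambda|^{s/2}$ in the variable $t=\Re w$; see \eqref{frac} for a formula.

\begin{thm}\label{main}
Let $\Gamma$ be as in Definition \ref{def-gamma}. If $b_j>a$ for every $j$, there are $A,B>0$ such that
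\begin{equation}\label{sampling}
A\sum_{\zeta\in\Gamma}|\partial_t^{s/2}F(\zeta)|^2\le\|F\|_{\PW_a^s}^2\le B\sum_{\zeta\in\Gamma}|\partial_t^{s/2}F(\zeta)|^2
\end{equation}
for all $0\le s<n+1$ and all $F\in\PW_a^s$. In particular, $\Gamma$ is sampling for $\PW_a$.

If $b_j\le a$ for some $j$, then $\Gamma$ is not sampling for $\PW_a$: for $s=0$, the second inequality in \eqref{sampling} fails for every $B$.
\end{thm}

The cases $s=n$ and $s=0$, together with the converse, make up \cite[Theorem 1.6]{MPS}. The original proof first characterizes $\PW_a^s$ by means of the group Fourier transform. It then represents this space as a direct integral of Fock spaces with parameter $0<\lambda\le a$, and proves sampling estimates in these spaces that are uniform as $\lambda\to0$. The converse is reduced to the density theorem of Seip and Wallst\'en \cite{Seip,SW}.

We work instead with the single function
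$$
N(z)=\|\wt F_0[z,\cdot]\|_{L^2(\R)},\qquad z\in\C^n .
$$
The complex tangent hyperplane at a point of $\partial\cU$ over $z$ passes over $z+u$ at depth $\frac14|u|^2$ below $\partial\cU$. Descending to that depth costs a factor $e^{a|u|^2/4}$, whereas interpolation on the hyperplane gains a factor $e^{-b|u|^2/4}$, with $b=\min_jb_j$. The result is the pointwise inequality
\begin{equation}\label{key}
N(z)\le C\sum_{\gamma\in L}e^{-\frac{b-a}4|\gamma-z|^2}N(\gamma),
\end{equation}
which only has to be squared and integrated. There is no parameter $\lambda$ in this argument, so no question of uniformity arises. The converse follows from an explicit family of test functions. The case $s>0$ follows from the case $s=0$ by the spectral theorem.

Several ingredients come from earlier work. Lemma \ref{lattice} is a form of the Lagrange interpolation formula for the Weierstrass $\sigma$-function. Combining that formula with translations is the method of Seip and Wallst\'en \cite{SW} (see also Lyubarskii \cite{Lyu}), and it is used in \cite[Section 5]{MPS} as well. We prove the version we need. One-variable estimates on the lines $z=\mathrm{const}$, and test functions of the form $f(z)g(w)$ where $g$ has narrow spectrum, appear in \cite[Sections 3 and 6]{MPS}. Calzi and Peloso \cite{CP1,CP2} have since extended these spaces to all exponents $p$ and to Siegel CR manifolds. They obtained Plancherel--P\'olya inequalities and general conditions for sampling in that setting; see also the recent preprint \cite{Crit}. No result of \cite{MPS,CP1,CP2,Crit} is used below.

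Section \ref{sec-prelim} lists the classical facts on which we rely. Section \ref{sec-PP} contains the estimate on tangent hyperplanes, and Section \ref{sec-frac} reduces the case $s>0$ to $s=0$. The interpolation inequality is proved in Section \ref{sec-lattice} and the theorem in Section \ref{sec-sampling}. Section \ref{sec-final} records two extensions.

\section{Preliminaries and basic facts}\label{sec-prelim}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Functions of exponential type in one variable}
Let $1\le p<\infty$, and let $g$ be an entire function of exponential type with $g|_\R\in L^p(\R)$ and $\limsup_{|y|\to\infty}|y|^{-1}\log|g(iy)|\le a$. Such a function is bounded on $\R$, hence has type at most $a$ by the Phragm\'en--Lindel\"of principle, and it satisfies the Plancherel--P\'olya inequality
\begin{equation}\label{PP}
\|g(\cdot+w)\|_{L^p(\R)}\le e^{a|\Im w|}\|g\|_{L^p(\R)},\qquad w\in\C .
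\end{equation}
Averaging $|g|^p$ over the unit disc centered at $w$ gives
\begin{equation}\label{point}
|g(w)|\le e^{a}e^{a|\Im w|}\|g\|_{L^p(\R)} .
\end{equation}
When $p=2$, the Fourier transform $\widehat g(\lambda)=\int g(t)e^{-i\lambda t}dt$ is supported in $[-a,a]$ (Paley--Wiener), and
\begin{equation}\label{WKS}
\sum_{k\in\Z}\big|g\big(\tfrac\pi ak\big)\big|^2=\frac a\pi\|g\|_{L^2(\R)}^2
\end{equation}
(Whittaker--Kotelnikov--Shannon). See \cite[Chapter 6]{Boas} and \cite[Chapter 2]{Young}.

\subsection{The sub-Laplacian}\label{sub-lap}
This subsection is needed only for $s>0$. Put $D=-i\partial_t$. Since $[\bar Z_j,Z_j]=-\frac12D$, we have
$$
\Delta-D=-\frac4n\sum_jZ_j\bar Z_j,\qquad \Delta+D=-\frac4n\sum_j\bar Z_jZ_j ,
$$
and both operators are nonnegative. If $G$ is entire, the chain rule gives $\bar Z_j\wt G_0=0$, so that
\begin{equation}\label{CR}
\Delta\wt G_0=D\wt G_0 .
\end{equation}
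On their maximal domains in $L^2(\Hn)$, the operators $D$ and $\Delta$ are self-adjoint and have a joint spectral measure, supported in $\{(\lambda,\mu):|\lambda|\le\mu\}$; see \cite{Str} or \cite[Chapter 2]{Than}. As $D$ is injective on $L^2$, this measure is carried by
$$
\Sigma=\{(\lambda,\mu):\ 0<|\lambda|\le\mu\}.
$$

\subsection{Lattices and the Weierstrass $\sigma$-function}
The $\sigma$-function of $L_b$ is entire, has a simple zero at each point of $L_b$ and no other zeros, and $\sigma'(0)=1$. By Legendre's relation and the symmetry $iL_b=L_b$, its quasi-periodicity takes the form
$$
\sigma(z+\omega)=-\sigma(z)e^{\frac b2\bar\omega(z+\omega/2)}
\qquad\text{for }\omega=\sqrt{2\pi/b}\ \text{ and }\ \omega=i\sqrt{2\pi/b};
$$
see \cite[Chapter 1]{Zhu}. Hence
$$
P(z)=|\sigma(z)|e^{-b|z|^2/4}
$$
is $L_b$-periodic, and $P(z)/|z|\to1$ as $z\to0$. By compactness of a period square,
\begin{equation}\label{P}
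c\,\dist(z,L_b)\le P(z)\le C\dist(z,L_b),\qquad z\in\C .
\end{equation}

\section{The Plancherel--P\'olya inequality on tangent hyperplanes}\label{sec-PP}

Let $F\in\cE_a$ and $[z,t]\in\Hn$. The restriction of $F$ to the complex tangent hyperplane of $\partial\cU$ at $[z,t]$ is the entire function
$$
f_{z,t}(u)=F\big(z+u,\ t+\tfrac i4|z|^2+\tfrac i2u\cdot\bar z\big),\qquad u\in\C^n .
$$
Note that $f_{z,t}(0)=\wt F_0[z,t]$, and that $\varrho=-\frac14|u|^2$ at the point where $F$ is evaluated.

\begin{lem}\label{tangent}
Let $1\le p<\infty$, let $F\in\cE_a$ with $\wt F_0\in L^p(\Hn)$, and put $N(z)=\|\wt F_0[z,\cdot]\|_{L^p(\R)}$. Then, for all $z,u\in\C^n$, $w\in\C$ and $r>0$,
\begin{itemize}
\item[(i)] $\displaystyle\Big(\int_\R|f_{z,t}(u)|^p\,dt\Big)^{1/p}\le e^{a|u|^2/4}N(z+u)$;\smallskip
\item[(ii)] $\displaystyle N(z)^p\le C_r\int_{|u|<r}N(z+u)^p\,du$;\smallskip
\item[(iii)] $|F(z,w)|\le C\|\wt F_0\|_{L^p}\,e^{a|\varrho(z,w)|}$.
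\end{itemize}
The constants do not depend on $F$, $z$ or $w$.
\end{lem}

\begin{proof}
Put $g_z(w)=F(z,w+\frac i4|z|^2)$. Then $\|g_z\|_{L^p(\R)}=N(z)$ and
$$
|g_z(x+iy)|\le C_\eps e^{(a+\eps)(|z|^2/4+|x|+|y|)} .
$$
So \eqref{PP} and \eqref{point} hold for $g_z$, trivially so if $N(z)=\infty$. Since
$$
f_{z,t}(u)=g_{z+u}\big(t-\tfrac12\Im(u\cdot\bar z)-\tfrac i4|u|^2\big),
$$
part (i) is \eqref{PP}. Next, $|f_{z,t}(0)|^p$ is at most the mean of $|f_{z,t}|^p$ over the ball $|u|<r$. Integrating in $t$ and using (i), we get (ii). In particular $N(z)\le C\|\wt F_0\|_{L^p}$ for every $z$, and (iii) follows from \eqref{point}.
\end{proof}

\begin{remark}
In \cite{MPS}, sampling is defined with weights given by the norms of the reproducing kernels. These weights are constant on $\partial\cU$ and can be ignored. Indeed, the maps $(u,w)\mapsto(z+u,\,w+t+\frac i4|z|^2+\frac i2u\cdot\bar z)$ preserve $\varrho$ and the measure on $\partial\cU$, and they act transitively on $\partial\cU$. By (iii) they act unitarily on $\PW_a$.
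\end{remark}

\section{From $\PW_a^s$ to $\PW_a$}\label{sec-frac}

Let $0<s<n+1$. Fix a strictly positive Schwartz function $\eta$ on $\R$ that equals $1$ near $[-a,a]$, and put $m(\lambda)=|\lambda|^{s/2}\eta(\lambda)$. Then $m=\widehat\kappa$ with $\kappa\in L^1(\R)$. In fact $m,m'\in L^p$ for some $p\in(1,2]$, so $(1+|t|)\kappa\in L^{p'}$ by the Hausdorff--Young inequality, and H\"older's inequality gives $\kappa\in L^1$.

If $F\in\PW_a^s$, then $|F|\le Ce^{a|\varrho|}$ by Lemma \ref{tangent}(iii) with $p=q$. So each $F(z,\cdot)$ is bounded on horizontal lines and has spectrum in $[-a,a]$. The multiplier $|\lambda|^{s/2}$ therefore acts on it as $m$ does, that is,
\begin{equation}\label{frac}
\partial_t^{s/2}F(z,w)=\int_\R F(z,w-\tau)\kappa(\tau)\,d\tau .
\end{equation}

\begin{prop}\label{reduction}
If $F\in\PW_a^s$, then $G=\partial_t^{s/2}F$ belongs to $\PW_a$ and $\|G\|_{\PW_a}=\|F\|_{\PW_a^s}$.
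\end{prop}

\begin{proof}
By \eqref{frac}, $G$ is entire and $|G|\le Ce^{a|\varrho|}$, so $G\in\cE_a$. Let $M$ be the function of the pair $(D,\Delta)$ with symbol $\eta(\lambda)(|\lambda|/\mu)^{s/2}$. This symbol is bounded and strictly positive on $\Sigma$, so $M$ is bounded and injective on $L^2(\Hn)$.

Take $\varphi_k\to\wt F_0$ as in Definition \ref{def-sob}. Writing $*$ for convolution in $t$, we have
$$
\kappa*\varphi_k=m(D)\varphi_k=M\Delta^{s/2}\varphi_k .
$$
The left side tends to $\wt G_0$ in $L^q$, and the right side tends to $M(\Delta^{s/2}\wt F_0)$ in $L^2$. Hence
$$
\wt G_0=M(\Delta^{s/2}\wt F_0)\in L^2(\Hn),
$$
and $G\in\PW_a$.

By the Paley--Wiener theorem in $t$, the spectral measure of $\wt G_0$ is carried by $\{|\lambda|\le a\}$. In particular, both sides of \eqref{CR} lie in $L^2$, and \eqref{CR} shows that this measure is also carried by $\{\mu=\lambda\}$. Where both conditions hold, the symbol of $M$ equals $1$. Thus $M\wt G_0=\wt G_0=M(\Delta^{s/2}\wt F_0)$. Since $M$ is injective, $\wt G_0=\Delta^{s/2}\wt F_0$.
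\end{proof}

\section{Interpolation on translated lattices}\label{sec-lattice}

\begin{lem}\label{lattice}
Suppose that $b=\min_jb_j>a$. If $f$ is entire on $\C^n$ and $f(u)=O(e^{a|u|^2/4})$, then
$$
|f(0)|\le C\sum_{v\in L-z}|f(v)|e^{-b|v|^2/4}\qquad\text{for every }z\in\C^n,
$$
where $C$ depends only on $L$.
\end{lem}

\begin{proof}
Let first $n=1$. We may assume $z\notin L_b$, since otherwise $|f(0)|$ is a term of the sum. The entire function $S(u)=\sigma(z+u)e^{-\frac b2u\bar z-\frac b4|z|^2}$ satisfies
$$
|S(u)|=P(z+u)e^{b|u|^2/4}.
$$
Its zeros are the points $v\in L_b-z$. For each of them, the periodicity of $P$ and \eqref{P} give
\begin{equation}\label{S}
|S'(v)|=e^{b|v|^2/4},\qquad |S(0)|=P(z)\le C|v| .
\end{equation}

Integrate $f(u)/(uS(u))$ over the boundary of the square with center $-z$ and sides of length $(2k+1)\sqrt{2\pi/b}$ parallel to the axes. On these contours $P(z+u)\ge c$ by \eqref{P}. So the integrand is $O(e^{-(b-a)|u|^2/4})$, and the integrals tend to $0$ as $k\to\infty$. By the residue theorem,
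$$
f(0)=-\sum_{v\in L_b-z}\frac{S(0)}{v}\,\frac{f(v)}{S'(v)},
$$
and \eqref{S} gives the claim. For $n>1$, apply this inequality in each variable in turn and use $b_j\ge b$.
\end{proof}

\section{Sampling in $\PW_a$}\label{sec-sampling}

For $F\in\PW_a$, let $N$ be as in Lemma \ref{tangent} with $p=2$. It is finite everywhere by part (ii) of that lemma. By Fubini's theorem and \eqref{WKS},
\begin{equation}\label{N}
\|F\|_{\PW_a}^2=\int_{\C^n}N(z)^2\,dz,\qquad
\sum_{\zeta\in\Gamma}|F(\zeta)|^2=\frac a\pi\sum_{\gamma\in L}N(\gamma)^2 .
\end{equation}
We treat the necessary condition first.

\begin{prop}\label{necessity}
If $b_j\le a$ for some $j$, then for all small $\eps>0$ there is $F_\eps\in\PW_a$ such that
$$
\|F_\eps\|_{\PW_a}^2\ge c,\qquad \sum_{\zeta\in\Gamma}|F_\eps(\zeta)|^2\le C\eps,
$$
with $c$ and $C$ independent of $\eps$.
\end{prop}

\begin{proof}
We may assume $b:=b_1\le a$. Let $\sigma$ and $P$ be associated with $L_b$. For $0<\eps<\frac12$ and $r=1-\eps$, set
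$$
F_\eps(z,w)=\sigma(rz_1)\int_{rb}^be^{i\lambda w}\,d\lambda,\qquad
Q(z)=b\big(\eps|z_1|^2+|z_2|^2+\dots+|z_n|^2\big).
$$
We have
$$
|\sigma(rz_1)e^{i\lambda w}|=P(rz_1)\,e^{-\frac14(\lambda|z|^2-r^2b|z_1|^2)}\,e^{-\lambda\varrho(z,w)} .
$$
For $rb\le\lambda\le b$, we have $\lambda-r^2b\in[\frac12b\eps,2b\eps]$ and $\lambda\in[\frac12b,b]$, so that
$$
\tfrac12Q(z)\le\lambda|z|^2-r^2b|z_1|^2\le2Q(z).
$$
Hence $|F_\eps|\le Ce^{a|\varrho|}$, and Plancherel's theorem in $t$ gives
$$
2\pi b\eps\,P(rz_1)^2e^{-Q(z)}\le N(z)^2\le2\pi b\eps\,P(rz_1)^2e^{-Q(z)/4}.
$$
In particular $F_\eps\in\PW_a$.

For small $\eps$, the disc $|z_1|<\eps^{-1/2}$ contains at least $c/\eps$ period squares of $P(r\,\cdot)$. So \eqref{N} yields
$$
\|F_\eps\|_{\PW_a}^2\ge c\,\eps\int_{|z_1|<\eps^{-1/2}}P(rz_1)^2\,dz_1\ge c .
$$
On the other hand, $P(r\gamma_1)\le C\eps|\gamma_1|$ for $\gamma_1\in L_b$, by \eqref{P}. Summing first over $\gamma_2,\dots,\gamma_n$, we obtain
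\[
\sum_{\zeta\in\Gamma}|F_\eps(\zeta)|^2\le C\eps^3\sum_{\gamma_1\in L_b}|\gamma_1|^2e^{-b\eps|\gamma_1|^2/4}\le C\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from Proposition \ref{necessity}. Assume then that $b=\min_jb_j>a$. By Proposition \ref{reduction}, it suffices to prove \eqref{sampling} for $s=0$. By \eqref{N}, this amounts to comparing $\int N^2$ with $\sum_{\gamma\in L}N(\gamma)^2$.

Choose $r$ so that the balls of radius $r$ centered at the points of $L$ are disjoint. Summing Lemma \ref{tangent}(ii) over these points gives
$$
\sum_{\gamma\in L}N(\gamma)^2\le C\int_{\C^n}N(z)^2\,dz .
$$

For the opposite inequality, note that $f_{z,t}(u)=O(e^{a|u|^2/4})$ by Lemma \ref{tangent}(iii). Lemma \ref{lattice} therefore gives
$$
|\wt F_0[z,t]|\le C\sum_{\gamma\in L}e^{-b|\gamma-z|^2/4}\,|f_{z,t}(\gamma-z)| .
$$
Take the $L^2$-norm in $t$. By Minkowski's inequality and Lemma \ref{tangent}(i),
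$$
N(z)\le C\sum_{\gamma\in L}e^{-\delta|\gamma-z|^2}N(\gamma),\qquad\delta=\tfrac14(b-a)>0,
$$
which is \eqref{key}. The sum $\sum_\gamma e^{-\delta|\gamma-z|^2}$ is continuous and periodic in $z$, hence bounded. So the Cauchy--Schwarz inequality yields
\[
\int_{\C^n}N(z)^2\,dz\le C\sum_{\gamma\in L}N(\gamma)^2\int_{\C^n}e^{-\delta|\gamma-z|^2}dz
=C\Big(\frac\pi\delta\Big)^n\sum_{\gamma\in L}N(\gamma)^2 .\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec-final}

The last section of \cite{MPS} asks about other exponents and more general sequences. The proof of sufficiency extends in both directions.

First, let $1<p<\infty$ and $b_j>a$ for all $j$. Replace \eqref{WKS} by the Plancherel--P\'olya equivalence $\sum_k|g(\pi k/a)|^p\asymp\|g\|_{L^p}^p$, and the Cauchy--Schwarz inequality by H\"older's. The same proof then gives $\|\wt F_0\|_{L^p}^p\asymp\sum_{\zeta\in\Gamma}|F(\zeta)|^p$ for all $F\in\cE_a$ with $\wt F_0\in L^p(\Hn)$. Another route to $p\ne2$ is indicated in \cite[Section 6]{CP1}.

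Second, $L$ may be replaced by any separated set $\Lambda\subseteq\C^n$ that is sampling for the Fock space with weight $e^{-b|u|^2/2}$, for some $b>a$. All translates of $\Lambda$ are then sampling with the same constants, so
$$
|f_{z,t}(0)|^2\le C\sum_{\gamma\in\Lambda}e^{-b|\gamma-z|^2/2}|f_{z,t}(\gamma-z)|^2 .
$$
It remains to integrate in $t$, apply Lemma \ref{tangent}(i), and integrate in $z$.

We have not addressed the problem, raised in \cite{CP1}, of finding sharp conditions on Siegel CR manifolds of higher codimension.

\end{document}
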